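\documentclass{amsart}
\usepackage[hmargin=30mm, vmargin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\WW}{\widehat{\mathcal{W}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\inv}{^{-1}}
\newcommand{\la}{\lambda}
\newcommand{\su}{\mathrm{sum}}
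\newcommand{\id}{\mathrm{id}}

\begin{document}

\renewcommand{\proofname}{{\bf Proof}}

\title[Positive energy by successive reflections]{Positive energy for Hilbert loop algebras\\ by successive reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a double extension of a twisted loop algebra over a simple Hilbert--Lie algebra. Marquis and Neeb determined the diagonal derivations of $\g$ for which a given highest weight representation has positive energy: the associated character must be a summable perturbation of a character of minimal energy.

We give a short proof of this theorem which treats all affinisations at once. The minimal energy character is obtained by reflecting repeatedly, each time gaining at least half as much energy as a single reflection can gain. By integrality of the highest weight, the $\ell^1$-length of a step is at most twice the gain, so that the process converges. The proof also yields two-sided estimates relating the lowest energy level to the size of the perturbation.
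\end{abstract}

\maketitle

\section{Introduction}
Let $D$ be a derivation of a real Lie algebra $\g$. A unitary representation $\rho$ of $\g\rtimes\RR D$ has \emph{positive energy} when $-i\rho(D)$ is bounded below. For a highest weight representation and a diagonal derivation, this says that a certain linear functional is bounded below on a Weyl group orbit. In infinite rank the infimum need not be attained. Marquis and Neeb showed that, after a summable correction of the functional, it is attained at the highest weight. They did so for locally finite Lie algebras in \cite{MN16}, and for double extensions of Hilbert loop algebras in \cite{MN17a}. The purpose of this note is to give a short proof of the second result.

\smallskip

We begin with the setting, for which \cite[Sections~2 and 3]{MN17b} is a detailed reference. Let $\kk$ be an infinite-dimensional simple \emph{Hilbert--Lie algebra}, so that $\kk$ is complete for an invariant scalar product. Fix an automorphism $\varphi$ of $\kk$ of finite order $N$, a maximal abelian subalgebra $\ttt_0$ of $\kk^{\varphi}$, and some $\nu\in i\ttt_0^*$. The smooth maps $\xi\colon\RR\to\kk$ with $\xi(t+2\pi/N)=\varphi\inv(\xi(t))$ form the loop algebra $\LLL_\varphi(\kk)$. Let $D_\nu$ be the derivation that multiplies $e^{int}\otimes x$ by $i(n+\nu(\alpha^\sharp))$ when $x$ has $\ttt_0$-weight $\alpha$; here $\alpha^\sharp\in i\ttt_0$ is the vector representing $\alpha$. Extending $\LLL_\varphi(\kk)$ centrally by the cocycle $\langle D_\nu\,\cdot,\cdot\rangle$ and then adjoining $D_\nu$ produces the \emph{affinisation} $\g=\widehat{\LLL}^\nu_\varphi(\kk)$. Its Cartan subalgebra $\ttt_0^e$ satisfies
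$$i\ttt_0^e=\RR\bc\oplus i\ttt_0\oplus\RR\bd,$$
with $\bc$ central. We write $R$ for the set of compact roots of $\g$, whose elements are labelled by pairs $(\alpha,n)$ with $\alpha\neq0$, and $\WW$ for the Weyl group. With the usual normalisation of the scalar product, $i\ttt_0$ has an orthonormal basis $(e_j)_{j\in J}$ in which these $\alpha$ form one of the classical root systems (see \S\ref{ss:roots}). We fix such a basis, and let $\epsilon_j\in i\ttt_0^*$ be the coordinate functionals.

A \emph{weight} $\la\in i(\ttt_0^e)^*$ is written $(\la_c,\la^0,\la_d)$ according to the above decomposition. A \emph{character} is a real linear functional $\chi$ on the space of weights, and we put
$$\chi_c:=\chi(1,0,0),\qquad \chi_j:=\chi(0,\epsilon_j,0)\quad(j\in J),\qquad \chi_d:=\chi(0,0,1).$$
It is \emph{summable} if $\chi_c=\chi_d=0$ and $\|\chi\|_1:=\sum_{j\in J}|\chi_j|<\infty$. Finally, for $\la_c\neq0$, define the \emph{gap} of $\la$ as
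$$\delta(\la):=\inf\big\{|\la(\gamma^\vee)| \ \big| \ \gamma\in R,\ \la(\gamma^\vee)\neq0\big\}.$$
If $\la$ is \emph{integral}, that is, integer-valued on the coroots $\gamma^\vee$, then $\delta(\la)\geq1$.

\begin{thmintro}\label{thm:A}
Let $\g$ be any affinisation of $\kk$. Let $\la$ be a weight with $\la_c\neq0$ which is integral, or more generally satisfies $\delta(\la)>0$. Let $\chi$ be a character with $\la_c\chi_d>0$, and set $M:=-\inf\chi(\WW.\la-\la)\in[0,\infty]$. The following are equivalent:
\begin{enumerate}
\item $M<\infty$.
\item $\chi=\chi_{\min}+\chi_{\su}$, where $\inf\chi_{\min}(\WW.\la-\la)=0$ and $\chi_{\su}$ is summable.
\end{enumerate}
In this case, one can arrange that $\|\chi_{\su}\|_1\leq 2M/\delta(\la)$, and every decomposition as in \textup{(2)} satisfies
$$M\leq 2|\la_c|\,\|\chi_{\su}\|_1\Big(N+\frac{\|\chi_{\su}\|_1}{|\chi_d|}\Big).$$
\end{thmintro}

The equivalence is the theorem of Marquis and Neeb. As stated here, it contains \cite[Theorem~A and Corollary~B]{MN17a}, as well as their version for $\ZZ$-discrete weights (see Remark~\ref{rem:discrete}). The two estimates are a by-product of our proof.

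For integral $\la$ with $\la_c\neq0$, let $L(\la)$ be the unitary highest weight module of \cite[Theorems~4.10 and 4.11]{Ne10}. For $\nu'\in i\ttt_0^*$, it becomes a module over $\g\rtimes\RR D_{\nu'}$ on letting $D_{\nu'}$ annihilate the highest weight vector. In these terms, the result reads as follows (compare \cite[Theorem~7.1]{MN17a}).

\begin{corintro}\label{cor:B}
The representation of $\g\rtimes\RR D_{\nu'}$ on $L(\la)$ has positive energy if and only if $\la_c>0$ and there is some $\nu''\in i\ttt_0^*$ with $\sum_{j\in J}|\nu'(e_j)-\nu''(e_j)|<\infty$ and
$$\la(\gamma^\vee)\cdot\big(n+\nu''(\alpha^\sharp)\big)\leq0\quad\textrm{for all $\gamma=(\alpha,n)\in R$.}$$
\end{corintro}

The only earlier proof that we know of is the original one. It starts from the locally finite theorem of \cite{MN16}, analyses the coordinates of $\chi$ separately in the types $A_J^{(1)}$ and $C_J^{(1)}$, reduces the five other standard types to these, and reaches general affinisations through the isomorphism theorem of \cite{MN17b}. None of these steps is needed below. Besides the description of the roots of $\g$, our proof of Theorem~\ref{thm:A} quotes a single textbook fact: a closed chamber of a finite-dimensional Euclidean reflection group is a fundamental domain.

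For (1)$\Rightarrow$(2), we apply to $\chi$ a reflection that lowers the energy by at least half the optimal amount, and we repeat. The total gain is at most $M$, and the $\ell^1$-length of each step is at most $2/\delta(\la)$ times its gain. Hence the process converges. No reflection improves the limit, which is the desired $\chi_{\min}$ (Proposition~\ref{prop:descent}). For (2)$\Rightarrow$(1), we compare a summable perturbation with a single translation in the Weyl group (Proposition~\ref{prop:summable}; see also Remark~\ref{rem:converse}).

Several ingredients are borrowed. The expression of the energy as a difference of sums of squares is \cite[(3.1)]{MN17a}. That minimality can be tested on reflections is due, in infinite rank, to Hofmann and Neeb \cite[Theorem~3.5]{HN14} and is also used in \cite{MN17a}; we include a proof. Moving a point towards a chamber by successive reflections is classical. It underlies the numbers game \cite{Mo90}, and limits of infinite sequences of reflections are studied for finitely generated Coxeter groups in \cite{FG26}. Controlling the length of a path by the decrease of a function, with almost optimal steps, is the mechanism behind Ekeland's variational principle \cite{Ek74}.

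\section{Preliminaries}

\begin{notation}
We write $\RR^{(J)}\subseteq\RR^J$ for the finitely supported tuples, and $\langle x,y\rangle:=\sum_jx_jy_j$ when one of $x,y\in\RR^J$ lies in $\RR^{(J)}$. The $\ell^1$-norm and the supremum norm are $\|\cdot\|_1$ and $\|\cdot\|_\infty$. A functional $\mu\in i\ttt_0^*$ and its coordinate tuple $(\mu(e_j))_{j\in J}$ are denoted by the same letter.
\end{notation}

\subsection{Roots and coroots}\label{ss:roots}
By \cite[\S3.4 and \S3.5]{MN17b}, the set $R$ is an irreducible locally affine root system of infinite rank, stable under $(\alpha,n)\mapsto(\alpha,n\pm N)$. The first components $\alpha$ thus form an infinite irreducible locally finite root system, which is one of $A_J$, $B_J$, $C_J$, $D_J$, $BC_J$ by \cite[\S8]{LN04}. With $\alpha^\vee:=2\alpha/\langle\alpha,\alpha\rangle$, all that we retain is the following.
\begin{enumerate}
\item[(R1)] If $(\alpha,n)\in R$, then $n\in\ZZ$ and $\alpha$ has the form $\pm e_j$, $\pm2e_j$ or $\pm e_j\pm e_k$ with $j\neq k$. In particular, $\alpha^\vee$ has integer coordinates and $\|\alpha^\vee\|_1\leq2$.
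\item[(R2)] If $(\alpha,n),(\beta,m)\in R$, then $(\beta,m)-\langle\beta,\alpha^\vee\rangle(\alpha,n)\in R$.
\item[(R3)] For all distinct $j,k\in J$, there is an $n$ such that $(e_j-e_k,n)$ and $(e_j-e_k,n+N)$ lie in $R$.
\end{enumerate}
The root labelled by $(\alpha,n)$ and its coroot are
\begin{equation}\label{eq:roots}
\gamma=\big(0,\alpha,n+\langle\alpha,\nu\rangle\big)\quad\textrm{and}\quad
\gamma^\vee=\alpha^\vee-\frac{2(n+\langle\alpha,\nu\rangle)}{\langle\alpha,\alpha\rangle}\,\bc
\end{equation}
(see \cite[\S3.4]{MN17b}, where loops have period $2\pi N$, so that $n/N$ appears in place of $n$). The group $\WW$ is generated by the maps $r_\gamma\colon\mu\mapsto\mu-\mu(\gamma^\vee)\gamma$ on weights.

\subsection{The affine reflection group}\label{ss:W}
For $\gamma=(\alpha,n)\in R$ and $x\in\RR^J$, set
$$f_\gamma(x):=\langle\alpha,x\rangle+n\quad\textrm{and}\quad s_\gamma(x):=x-f_\gamma(x)\alpha^\vee.$$
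Let $W$ be the group generated by the $s_\gamma$, and let $\tau_x$ denote the translation by $x$. Since $s_{(\alpha,n)}s_{(\alpha,n+N)}=\tau_{N\alpha^\vee}$, property (R3) gives
\begin{equation}\label{eq:translations}
\tau_{t(e_j-e_k)}\in W\quad\textrm{for all $t\in N\ZZ$ and $j,k\in J$.}
\end{equation}

For a finite set $I\subseteq J$, let $R_I$ consist of the $(\alpha,n)\in R$ with $\alpha$ supported in $I$, and let $W_I$ be generated by the corresponding $s_\gamma$. Each element of $W$ lies in some $W_I$. The group $W_I$ does not change the coordinates outside $I$, and it acts isometrically on $\RR^I$ for the Euclidean norm $|\cdot|_I$. By (R1), its elements are signed permutations followed by integral translations. Hence it acts properly on $\RR^I$, and each orbit has only finitely many points in any bounded set.

The \emph{walls} $\{f_\gamma=0\}\subseteq\RR^I$, $\gamma\in R_I$, form a locally finite family, which $W_I$ preserves by (R2). The connected components of the complement of their union are the \emph{chambers}. The following classical theorem therefore applies to $W_I$.

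\begin{theorem}[{\cite[Ch.~V, \S3.3, Th\'eor\`eme~2]{Bo68}}]\label{thm:chamber}
Consider a family of affine hyperplanes in a finite-dimensional Euclidean space. If the group generated by the orthogonal reflections in these hyperplanes preserves the family and acts properly, then the closure of any chamber meets each orbit in exactly one point.
\end{theorem}

\subsection{The energy function}
Fix a \emph{base point} $p\in\RR^J$, and put $a_\gamma:=2f_\gamma(p)/\langle\alpha,\alpha\rangle$ for $\gamma=(\alpha,n)\in R$.

\begin{definition}
For $w\in W$ and $q\in\RR^J$, define the finite sum
$$E(w,q):=\frac12\sum_{j\in J}\Big(\big(p_j-(wq)_j\big)^2-(p_j-q_j)^2\Big).$$
We say that $q$ satisfies the \emph{positive energy condition} (PEC) if the set $E(W,q)$ is bounded below, and that $q$ is \emph{minimal} if $E(w,q)\geq0$ for all $w\in W$.
\end{definition}

\begin{lemma}\label{lem:E}
Let $v,w\in W$, $\gamma\in R$ and $q,y\in\RR^J$. Then:
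\begin{enumerate}
\item $E(vw,q)=E(v,wq)+E(w,q)$.
\item $E(s_\gamma,q)=a_\gamma f_\gamma(q)$.
\item $E(\tau_x,q)+E(\tau_{-x},q)=\langle x,x\rangle$ whenever $\tau_x\in W$.
\item $E(w,q+y)=E(w,q)+\langle p-w\inv p,y\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identity (1) is immediate. If $wq=q+x$, expanding the squares gives $E(w,q)=\langle x,q-p\rangle+\frac12\langle x,x\rangle$. This implies (3). For $x=-f_\gamma(q)\alpha^\vee$, it yields
$$E(s_\gamma,q)=\frac{2}{\langle\alpha,\alpha\rangle}\Big(-f_\gamma(q)\big(f_\gamma(q)-f_\gamma(p)\big)+f_\gamma(q)^2\Big),$$
which is (2). Finally, if $w\in W_I$, then $E(w,q)=\frac12\big(|w\inv p-q|_I^2-|p-q|_I^2\big)$. This equals $\langle p-w\inv p,q\rangle$ plus a term independent of $q$, whence (4).
\end{proof}

\section{A reduction step}
We now translate Theorem~\ref{thm:A} into a statement about $E$. Given a weight $\la$ with $\la_c\neq0$, we take as base point
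$$p:=\nu-\la^0/\la_c,$$
and to a character $\chi$ with $\chi_d\neq0$ we attach the point
$$q_\chi:=\nu+(\chi_j/\chi_d)_{j\in J}.$$
By \eqref{eq:roots}, we then have
\begin{equation}\label{eq:dictionary}
\la(\gamma^\vee)=-\la_ca_\gamma\quad\textrm{and}\quad\chi(\gamma)=\chi_df_\gamma(q_\chi)\qquad\textrm{for all $\gamma\in R$.}
\end{equation}

\begin{lemma}\label{lem:reduction}
If $\la_c\chi_d\neq0$, then $\chi(\WW.\la-\la)=\la_c\chi_d\cdot E(W,q_\chi)$.
\end{lemma}
\begin{proof}
The character $\chi':=\chi\circ r_\gamma$ is given by $\chi'(\mu)=\chi(\mu)-\chi(\gamma)\mu(\gamma^\vee)$. Evaluate it at $(0,0,1)$, at $(0,\epsilon_j,0)$ and at $\la$. By \eqref{eq:dictionary} and Lemma~\ref{lem:E}(2), we get
$$\chi'_d=\chi_d,\qquad q_{\chi'}=s_\gamma q_\chi,\qquad \chi'(\la)-\chi(\la)=\la_c\chi_d\,E(s_\gamma,q_\chi).$$
Applying this successively with $\gamma=\gamma_1,\dots,\gamma_k$ and summing, we deduce from Lemma~\ref{lem:E}(1) that
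\[\chi(r_{\gamma_1}\cdots r_{\gamma_k}\la-\la)=\la_c\chi_d\,E(s_{\gamma_k}\cdots s_{\gamma_1},q_\chi).\qedhere\]
\end{proof}

\section{Points of minimal energy}
The next lemma is the criterion of Hofmann and Neeb, in Euclidean form. The base point $p$ is arbitrary.

\begin{lemma}\label{lem:minimal}
A point $q\in\RR^J$ is minimal if and only if $E(s_\gamma,q)\geq0$ for all $\gamma\in R$.
\end{lemma}
\begin{proof}
Necessity is clear. Conversely, by Lemma~\ref{lem:E}(2), the condition says that $f_\gamma(p)f_\gamma(q)\geq0$ for all $\gamma$. Let $w\in W_I$ with $I$ finite. We discard the coordinates outside $I$ and work in $\RR^I$.

Choose a chamber $C$ whose closure contains $\frac12(p+q)$. If $\gamma\in R_I$ and $f_\gamma>0$ on $C$, then $f_\gamma(p)$ and $f_\gamma(q)$ have nonnegative sum and product, so both are nonnegative. Likewise, both are nonpositive if $f_\gamma<0$ on $C$. Hence $p,q\in\overline C$.

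Let $c\in C$, and let $q'$ be a point of the orbit $W_Iq$ nearest to $c$. No wall strictly separates $q'$ from $c$, since the reflection in such a wall would bring $q'$ closer to $c$. Thus $q'\in\overline C$, and $q'=q$ by Theorem~\ref{thm:chamber}. This shows that $|c-wq|_I\geq|c-q|_I$ for all $c\in C$. Letting $c$ tend to $p$, we obtain $E(w,q)\geq0$.
\end{proof}

\section{Characterisation of the PEC}
The two implications of Theorem~\ref{thm:A} correspond to the following two propositions.

\begin{prop}\label{prop:descent}
Assume that there is some $\eta>0$ such that $|a_\gamma|\geq\eta$ whenever $a_\gamma\neq0$. Let $q\in\RR^J$ satisfy the PEC, and set $m:=-\inf E(W,q)$. Then there is a minimal point $q'$ with $\|q-q'\|_1\leq2m/\eta$.
\end{prop}
\begin{proof}
Let $S:=\{\id\}\cup\{s_\gamma \ | \ \gamma\in R\}$. For $x\in Wq$, put
$$g(x):=\sup_{s\in S}\big(-E(s,x)\big)\geq0.$$
This is finite, as $g(wq)\leq m+E(w,q)$ by Lemma~\ref{lem:E}(1). Starting from $q^{(0)}:=q$, define $q^{(k+1)}:=s_kq^{(k)}$, where $s_k\in S$ is chosen so that
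$$b_k:=-E(s_k,q^{(k)})\geq\tfrac12\,g(q^{(k)}),$$
with $s_k=\id$ if $g(q^{(k)})=0$. By Lemma~\ref{lem:E}(1), the nonnegative numbers $b_k$ satisfy
\begin{equation}\label{eq:gain}
b_0+\dots+b_k=-E(s_k\cdots s_0,q)\leq m.
\end{equation}
If $s_k=s_\gamma$ with $\gamma=(\alpha,n)$, then $0<b_k=|a_\gamma|\,|f_\gamma(q^{(k)})|$ by Lemma~\ref{lem:E}(2). In particular $|a_\gamma|\geq\eta$. Since $q^{(k+1)}-q^{(k)}=-f_\gamma(q^{(k)})\alpha^\vee$ and $\|\alpha^\vee\|_1\leq2$, it follows that
\begin{equation}\label{eq:step}
\|q^{(k+1)}-q^{(k)}\|_1\leq 2b_k/\eta.
\end{equation}
This also holds if $s_k=\id$. By \eqref{eq:gain} and \eqref{eq:step}, the sequence $q^{(k)}-q$ converges in $\ell^1(J)$ to some $q'-q$ of norm at most $2m/\eta$.

For every $\gamma\in R$ and every $k$, we have $a_\gamma f_\gamma(q^{(k)})\geq-g(q^{(k)})\geq-2b_k$. As $b_k\to0$ by \eqref{eq:gain}, passing to the limit gives $E(s_\gamma,q')=a_\gamma f_\gamma(q')\geq0$. Hence $q'$ is minimal by Lemma~\ref{lem:minimal}.
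\end{proof}

\begin{prop}\label{prop:summable}
Let $p$ be any base point. If $q$ is minimal and $y\in\ell^1(J)$, then
$$E(w,q+y)\geq-2\|y\|_1\big(N+\|y\|_1\big)\quad\textrm{for all $w\in W$.}$$
\end{prop}
\begin{proof}
Take $t\in N\ZZ$ with $\|y\|_1<t\leq N+\|y\|_1$, and set $u:=p-w\inv p\in\RR^{(J)}$. As $J$ is infinite, there are distinct $j,k\in J$ with $|u_j|=\|u\|_\infty$ and $u_k=0$. Let $x:=\pm t(e_j-e_k)$, the sign being such that $\langle u,x\rangle=-t\|u\|_\infty$. Then $\tau_x\in W$ by \eqref{eq:translations}. Parts (4), (1) and (3) of Lemma~\ref{lem:E}, followed by the minimality of $q$, give
\begin{align*}
E(w,q)-t\|u\|_\infty=E(w,q+x)&=E(w\tau_x,q)-E(\tau_x,q)\\
&=E(w\tau_x,q)+E(\tau_{-x},q)-2t^2\geq-2t^2.
\end{align*}
Thus $\|u\|_\infty\leq E(w,q)/t+2t$. Using Lemma~\ref{lem:E}(4) once more, we conclude that
\[E(w,q+y)\geq E(w,q)-\|u\|_\infty\|y\|_1\geq\Big(1-\frac{\|y\|_1}{t}\Big)E(w,q)-2t\|y\|_1\geq-2t\|y\|_1.\qedhere\]
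\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:A}}]
Take $p=\nu-\la^0/\la_c$. By Lemma~\ref{lem:reduction}, $M=\la_c\chi_d\,m$ with $m:=-\inf E(W,q_\chi)$.

(1)$\Rightarrow$(2): By \eqref{eq:dictionary}, Proposition~\ref{prop:descent} applies with $\eta=\delta(\la)/|\la_c|$. Hence $q_\chi=q'+y$, where $q'$ is minimal and $\|y\|_1\leq2|\la_c|m/\delta(\la)$. Let $\chi_{\su}$ be any character that vanishes at $(1,0,0)$ and $(0,0,1)$ and takes the value $\chi_dy_j$ at each $(0,\epsilon_j,0)$. It is summable, and $\|\chi_{\su}\|_1=|\chi_d|\,\|y\|_1\leq2M/\delta(\la)$. The character $\chi_{\min}:=\chi-\chi_{\su}$ satisfies $(\chi_{\min})_d=\chi_d$ and $q_{\chi_{\min}}=q'$. Therefore $\inf\chi_{\min}(\WW.\la-\la)=0$ by Lemma~\ref{lem:reduction}.

(2)$\Rightarrow$(1): Since $(\chi_{\min})_d=\chi_d$, Lemma~\ref{lem:reduction} shows that $q_{\chi_{\min}}$ is minimal. Moreover, $y:=q_\chi-q_{\chi_{\min}}$ satisfies $\|y\|_1=\|\chi_{\su}\|_1/|\chi_d|$. Proposition~\ref{prop:summable} now gives $M\leq2\la_c\chi_d\|y\|_1(N+\|y\|_1)$, which is the stated bound.
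\end{proof}

\section{Positive energy representations and concluding remarks}
Observe first that $E(W,q)$ is never bounded above, by \eqref{eq:translations} and Lemma~\ref{lem:E}(3). Lemma~\ref{lem:reduction} thus gives
\begin{equation}\label{eq:sign}
\inf\chi(\WW.\la-\la)=-\infty\quad\textrm{whenever $\la_c\chi_d<0$.}
\end{equation}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:B}}]
Let $\chi$ be a character with $\chi_d=1$ and $q_\chi=\nu'$. By \eqref{eq:dictionary}, $D_{\nu'}$ acts on the root space of $\gamma$ by $i\chi(\gamma)$, so that $-iD_{\nu'}$ acts on the $\mu$-weight space of $L(\la)$ by $\chi(\mu-\la)$. The set of weights of $L(\la)$ contains $\WW.\la$ and lies in its convex hull, by \cite[Theorem~4.10]{Ne10}. Positive energy therefore means that $\chi(\WW.\la-\la)$ is bounded below.

By \eqref{eq:sign}, this forces $\la_c>0$. For $\la_c>0$, Lemma~\ref{lem:reduction} and Propositions~\ref{prop:descent} and \ref{prop:summable} show that it holds exactly when $\nu'':=\nu'-y$ is minimal for some $y\in\ell^1(J)\subseteq i\ttt_0^*$. By Lemma~\ref{lem:minimal} and \eqref{eq:dictionary}, minimality of $\nu''$ amounts to $\la(\gamma^\vee)f_\gamma(\nu'')\leq0$ for all $\gamma\in R$.
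\end{proof}

\begin{remark}\label{rem:discrete}
In \cite[Theorem~6.6]{MN17a}, one has $\nu=0$, and $\la$ is only assumed to be \emph{$\ZZ$-discrete}: the numbers $\la^0(e_j)/\la_c$ take finitely many values modulo $\ZZ$. By (R1), the same is then true of the numbers $f_\gamma(p)$, $\gamma\in R$. The nonzero ones are thus bounded away from $0$, and $\delta(\la)>0$. Hence that theorem is also covered by Theorem~\ref{thm:A} and \eqref{eq:sign}, with the minimal energy characters described by Lemma~\ref{lem:minimal}.
\end{remark}

\begin{remark}\label{rem:converse}
The implication (2)$\Rightarrow$(1) cannot be obtained by bounding the contributions of $\chi_{\min}$ and $\chi_{\su}$ separately. Indeed, unless $\|\chi_{\su}\|_1=0$, there are $j,k$ with $(\chi_{\su})_j\neq(\chi_{\su})_k$. For $\gamma=(e_j-e_k,n)\in R$, the number $\chi_{\su}(r_\gamma\la-\la)$ is then a nonconstant affine function of $n$, because $\la_c\neq0$. It is therefore unbounded below. The proof of \cite[Lemma~6.1]{MN17a} in the preprint version uses such a separate bound; we have not checked the journal version on this point. The implication itself is correct, as Proposition~\ref{prop:summable} shows.
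\end{remark}

\begin{remark}
The hypothesis $\delta(\la)>0$ cannot be omitted. Let $J=\NN$ and $R=A_J\times\ZZ$, and set $p_j:=2^{-j}$ and $q_j:=(-1)^j/4$. With $q$ as base point, $0$ is minimal by Lemma~\ref{lem:minimal}, since $n(n+q_j-q_k)\geq0$ for all $n\in\ZZ$. Hence $p\in\ell^1(J)$ satisfies the PEC by Proposition~\ref{prop:summable}. Exchanging $p$ with $q$ and $w$ with $w\inv$ does not change $E$, so $q$ satisfies the PEC for the base point $p$. However, a minimal point $q'$ for that base point satisfies $(p_j-p_k)(q'_j-q'_k)\geq0$ for all $j,k$. It is thus a monotone sequence, and $q-q'\notin\ell^1(J)$.
\end{remark}

\begin{thebibliography}{MN17b}

\bibitem[Bou68]{Bo68}
Nicolas Bourbaki, \emph{Groupes et alg\`ebres de {L}ie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem[Eke74]{Ek74}
Ivar Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

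\bibitem[FG+26]{FG26}
Xiang Fu, Jiaqing Gu, Mengfan Lyu, Lawrence Reeves, Linxiao Xu, and Shuyang Zhao, \emph{The dual of the {T}its cone and dominance of {C}oxeter groups}, Preprint (2026), arXiv:2609.14093.

\bibitem[HN14]{HN14}
Georg Hofmann and Karl-Hermann Neeb, \emph{On convex hulls of orbits of {C}oxeter groups and {W}eyl groups}, M\"unster J. Math. \textbf{7} (2014), 463--487, arXiv:1204.2095.

\bibitem[LN04]{LN04}
Ottmar Loos and Erhard Neher, \emph{Locally finite root systems}, Mem. Amer. Math. Soc. \textbf{171} (2004), no.~811.

\bibitem[MN16]{MN16}
Timoth\'ee Marquis and Karl-Hermann Neeb, \emph{Positive energy representations for locally finite split {L}ie algebras}, Int. Math. Res. Not. IMRN (2016), no.~21, 6689--6712, arXiv:1507.06077.

\bibitem[MN17a]{MN17a}
Timoth\'ee Marquis and Karl-Hermann Neeb, \emph{Positive energy representations of double extensions of {H}ilbert loop algebras}, J. Math. Soc. Japan \textbf{69} (2017), no.~4, 1485--1518. Numbering as in the preprint arXiv:1511.03980.

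\bibitem[MN17b]{MN17b}
Timoth\'ee Marquis and Karl-Hermann Neeb, \emph{Isomorphisms of twisted {H}ilbert loop algebras}, Canad. J. Math. \textbf{69} (2017), no.~2, 453--480. Numbering as in the preprint arXiv:1508.07938.

\bibitem[Moz90]{Mo90}
Shahar Mozes, \emph{Reflection processes on graphs and {W}eyl groups}, J. Combin. Theory Ser. A \textbf{53} (1990), no.~1, 128--142.

\bibitem[Nee10]{Ne10}
Karl-Hermann Neeb, \emph{Unitary highest weight modules of locally affine {L}ie algebras}, Quantum affine algebras, extended affine {L}ie algebras, and their applications, Contemp. Math., vol. 506, Amer. Math. Soc., Providence, RI, 2010, pp.~227--262.

\end{thebibliography}

\end{document}
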